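\documentclass[twoside,a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\mS}{\mathbb S}
\newcommand{\mZ}{\mathbb Z}
\newcommand{\mF}{\mathbb F}
\newcommand{\mQ}{\mathbb Q}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\fm}{\mathfrak m}
\newcommand{\gl}{\mathrm{gl}}
\newcommand{\bgl}{\mathrm{bgl}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\pic}{\mathrm{pic}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\sh}{\mathrm{sh}}
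\newcommand{\TMF}{\mathrm{TMF}}
\newcommand{\LK}{L_{K(h)}}
\newcommand{\Stwo}{\mS/\!\!/2}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Graded units and periods]{Extension classes of graded units and
the periods of commutative ring spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sagave's graded units of a commutative ring spectrum $E$ provide a
delooping of $\gl_1E$ whose bottom homotopy group records the period of
$E$. We study the extension class that attaches this group. If the class
has order $c$ for the connective cover of $E$, we show that at every
prime $p$ and height $h$ the period of $\LK E$ divides $(p^h-1)c^2$, and
that $\LK E$ is complex orientable unless $2p$ divides $c$. In
particular, a $K(h)$-local commutative ring spectrum is periodic if and
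only if this class is torsion.

We also determine which bottom homotopy groups occur $K(h)$-locally: the
non-zero periods are exactly the even divisors of a single integer given
by the higher real $K$-theories. Finally, we show that the extension
class can have infinite order when $2=0$.
\end{abstract}
\maketitle

\section{Introduction}
The spectrum of units $\gl_1E$ of a commutative ring spectrum $E$ only
depends on the connective cover of $E$. Building on joint work with
Schlichtkrull~\cite{SS12}, Sagave~\cite{Sag16} constructed a refinement
that sees units of all degrees. It is a connective spectrum $\gl_1^{\cJ}E$
with a map to the sphere spectrum, whose cofiber is denoted by
$\bgl_1^*E$. Let the \emph{period} $n_E\geq0$ be the generator of the
group of degrees of homogeneous units in $\pi_*E$, and call $E$
\emph{periodic} if $n_E\neq0$. By~\cite[Theorem 1.2]{Sag16} there is a
cofiber sequence
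\begin{equation}\label{eq:extension}
\bgl_1E\longrightarrow\bgl_1^*E\longrightarrow H\mZ/n_E
\xrightarrow{\ \varepsilon_E\ }\Sigma\bgl_1E ,
\end{equation}
where $\bgl_1E=\Sigma\gl_1E$. This describes $\bgl_1^*E$ up to the
extension class $\varepsilon_E$. About this class, it is shown
in~\cite[Lemma 4.9]{Sag16} that it is non-zero if $2\neq0$ in $\pi_0E$.

The purpose of this paper is to sharpen Sagave's theorem by relating
$\varepsilon_E$ to $n_E$ and by determining which groups $\mZ/n_E$ occur
at a given chromatic height. We measure the extension by the order $c_E$
of the composite
\begin{equation}\label{eq:kappa}
H\mZ\longrightarrow H\mZ/n_E\xrightarrow{\ \varepsilon_E\ }\Sigma\bgl_1E,
\end{equation}
with the convention that $c_E=0$ if the order is infinite. For $E\neq0$,
the composite is the extension class of the connective cover of $E$. So
$c_E$ is an invariant of the connective cover, and $c_E$ divides $n_E$.

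\subsection{Graded units and shifts}
Let $\pic(E)$ be the Picard spectrum of $E$, and let $\pic^{\sh}(E)$ be
its subspectrum on the components of the shifts $\Sigma^iE$. Our
starting point is the following description of~\eqref{eq:extension},
which is stated as an expectation in the introduction of~\cite{Sag16}.

\begin{theorem}\label{thm:pic}
There is an equivalence $\bgl_1^*E\simeq\pic^{\sh}(E)$ under which
$\mS\to\bgl_1^*E$ classifies $\Sigma E$.
\end{theorem}

This is probably familiar to experts, and we include a proof because we
do not know a reference. It implies that $c_E$ divides $k$ exactly when
$\Sigma^kE$ is \emph{strict}, that is, comes from a map
$H\mZ\to\pic(E)$. Strict Picard elements were introduced by
Lawson~\cite{Law20}, who observed that orientations by $MO$, $MU$ or
$M\mathrm{Spin}$ produce strict shifts. Strict Picard spectra have been
computed for the sphere by Carmeli~\cite{Car22} and for algebraically
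closed Lubin--Tate theories by Burklund, Schlank and Yuan~\cite{BSY22}.
The closest earlier work is that of Hui and Luecke~\cite{HL26}, who
determine the strictness of shifts in many examples and prove that
$c_{\TMF}=24$.

\subsection{The extension class detects periodicity}
Our main result is a bound that holds for all commutative ring spectra.
It goes in the direction opposite to the formal relation $c_E\mid n_E$.

\begin{theorem}\label{thm:main}
Let $E$ be a commutative ring spectrum, let $p$ be a prime, and let
$h\geq1$. Then the period of $\LK E$ divides $(p^h-1)\,c_E^2$. If $2p$
does not divide $c_E$, then $\LK E$ is complex orientable.
\end{theorem}

The exponent $2$ cannot be lowered. For $\TMF$ we have $c_E^2=576$, and
the $p$-part of the bound is attained at $h=2$ for both $p=2$ and $p=3$
(Example~\ref{ex:tmf}). Read in the other direction, the theorem gives
lower bounds for the order of $\varepsilon_E$ at all primes, whereas the
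first $k$-invariant used in~\cite{Sag16} has order at most two. For
$K(h)$-local ring spectra we obtain necessary and sufficient conditions.

\begin{corollary}\label{cor:local}
Let $E$ be a non-zero $K(h)$-local commutative ring spectrum.
\begin{enumerate}[(i)]
\item We have $2\mid c_E\mid n_E\mid(p^h-1)c_E^2$. Hence $E$ is periodic
if and only if $c_E\neq0$, and this holds if and only if $\varepsilon_E$
has finite order.
\item The following are equivalent: $E$ is complex orientable;
$\varepsilon_E$ has order $2$; $c_E=2$; and $2p$ does not divide $n_E$.
\end{enumerate}
\end{corollary}

So in the $K(h)$-local case, the graded units of the \emph{connective
cover} already decide whether $E$ is periodic. Moreover, a unit of
degree $2$ forces a complex orientation, with no evenness assumption on
$\pi_*E$.

\subsection{The possible periods}
Let $E_h$ be the Lubin--Tate spectrum of the Honda formal group $\Gamma$
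of height $h$ over $\mF_{p^h}$. For a finite $p$-subgroup $P$ of
$\mathrm{Aut}(\Gamma)$, the period $n_P$ of the higher real $K$-theory
$E_h^{hP}$ is twice a power of $p$. We set
\[ N(p,h)=(p^h-1)\cdot\max_P n_P .\]

\begin{theorem}\label{thm:periods}
Let $n\geq0$. There is a non-zero $K(h)$-local commutative ring spectrum
$E$ with $\pi_0\bgl_1^*E\cong\mZ/n$ if and only if $n=0$ or $n$ is an
even divisor of $N(p,h)$.
\end{theorem}

For instance, $N(2,1)=8$, $N(2,2)=192$ and $N(3,2)=144$. Thus at the
prime $2$, every periodic $K(1)$-local commutative ring spectrum has a
unit of degree $8$. If $p-1$ does not divide $h$, then
$N(p,h)=2(p^h-1)$, and a $K(h)$-local commutative ring spectrum is
periodic if and only if it is complex orientable. Periodicity theorems
for the spectra $E_h^{hP}$ go back to Hopkins and Miller
(see~\cite{HMS17}) and were recently proved for all heights at $p=2$ by
Duan, Hill, Li, Liu, Shi, Wang and Xu~\cite{DHL25}.
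Theorem~\ref{thm:periods} extends their bounds, up to the factor
$p^h-1$, to all periodic $K(h)$-local commutative ring spectra.

Both Theorem~\ref{thm:main} and Theorem~\ref{thm:periods} come from an
analysis of the free commutative ring spectrum on a unit of non-zero
degree. Using the cofreeness theorem of~\cite{BSY22}, we show that the
Morava stabilizer group acts on its Morava $K$-theory with finite
inertia groups. We deduce that it splits off its smash product with a
product of higher real $K$-theories. Finite automorphism groups play a
related role in Carrick's work on chromatic defect~\cite{Crk24}.

\subsection{Ring spectra of characteristic two}
One may hope that the converse of~\cite[Lemma 4.9]{Sag16} holds, or at
least that the localizations in Theorem~\ref{thm:main} are the only
obstructions to $\varepsilon_E$ being torsion. Both statements fail. Let
$\Stwo$ be the free commutative ring spectrum with a nullhomotopy of
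$2$. All its $K(h)$-localizations vanish, and so does the first
$k$-invariant of $\bgl_1^*(\Stwo)$.

\begin{theorem}\label{thm:char2}
The extension class of $\Stwo$ has infinite order.
\end{theorem}

\subsection{Organization}
Theorem~\ref{thm:pic} is proved in Section~\ref{sec:pic}.
Section~\ref{sec:free} contains the splitting of the free periodic ring
spectrum, which we use in Section~\ref{sec:bounds} to prove
Theorem~\ref{thm:main} and Corollary~\ref{cor:local}.
Theorems~\ref{thm:periods} and~\ref{thm:char2} are the subject of
Sections~\ref{sec:realize} and~\ref{sec:char2}.

\subsection{Conventions}
Commutative ring spectra are $E_\infty$ ring spectra. We work with
$\infty$-categories, and use a positive fibrant commutative symmetric
ring spectrum as a model when we form $\gl_1^{\cJ}$. A map of spectra
between ring spectra is \emph{unital} if it takes $1$ to $1$ on $\pi_0$;
it need not be multiplicative. The $p$-part of a positive integer $k$ is
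written $k_p$.

\section{Graded units and Picard spectra}\label{sec:pic}
In this section we identify Sagave's delooping and translate the
definition of $c_E$ into a statement about graded algebras.

Recall from~\cite[\S 4]{SS12} that $\cJ$ is a permutative category with
objects the pairs $\mathbf m=(\mathbf m_1,\mathbf m_2)$ of finite sets,
and that the free symmetric spectra $F(\mathbf m)=F_{m_1}S^{m_2}$ form a
strong symmetric monoidal functor on $\cJ^{\mathrm{op}}$. The lax
symmetric monoidal functor $\GL_1^{\cJ}E$ from $\cJ$ to spaces consists
of the components of $\Map(F(\mathbf m),E)=\Omega^{m_2}E_{m_1}$ that
represent units of $\pi_*E$. Every lax symmetric monoidal functor $M$
from $\cJ$ to spaces has an associated $\Gamma$-space
$\gamma(M)$~\cite[\S 3]{Sag16}. The augmented spectrum $\gl_1^{\cJ}E$ is
given by $\gamma(\GL_1^{\cJ}E)\to\gamma(*)$, and $\gamma(*)$ represents
$\mS$.

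\begin{proof}[Proof of Theorem~\ref{thm:pic}]
The value of $\gamma(M)$ at a finite based set $S$ is the homotopy
colimit of the functor $(\mathbf s_i)\mapsto\prod_iM(\mathbf s_i)$ over
the value at $S$ of the $\Gamma$-category of $\cJ$. The left fibrations
classified by these functors form the $\Gamma$-object of the symmetric
monoidal left fibration $\int M\to\cJ$ classified by $M$. Hence
$\gamma(M)\to\gamma(*)$ models the map of $E_\infty$ spaces
$|\int M|\to B\cJ$.

The functor $F$ takes all morphisms to stable equivalences. So it induces
a map of grouplike $E_\infty$ spaces $j\colon B\cJ\to\Pic(\mS)$ with
$j(\mathbf m)\simeq S^{m_2-m_1}$. The associated map $\mS\to\pic(\mS)$
classifies $S^1$.

We may assume that $E$ is also cofibrant. Then $E$ and the
$F(\mathbf m)$ are flat symmetric spectra, and the functor from flat
symmetric spectra to the $\infty$-category $\mathrm{Sp}$ is symmetric
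monoidal. This gives a lax symmetric monoidal transformation
\[ \Map(F(\mathbf m),E)\longrightarrow\Map_{\mathrm{Sp}}(j(\mathbf m),E).\]
It is an equivalence for $m_1\geq1$ since $E$ is positive fibrant, and
these objects span a homotopy cofinal subcategory of
$\cJ$~\cite[\S 5]{SS12}. The target factors through the $\infty$-groupoid
$B\cJ$. Restricting to units, we see that $\gamma(\GL_1^{\cJ}E)$ models
the $E_\infty$ space of pairs $(b,f)$, where $b\in B\cJ$ and
$f\colon j(b)\to E$ extends to an equivalence $E\wedge j(b)\to E$. This
is the fiber of $B\cJ\to\Pic(E)$.

Thus $\gl_1^{\cJ}E$ is the connective cover of the fiber of
$\mS\to\pic(E)$, compatibly with the maps to $\mS$. The same is true
with $\pic^{\sh}(E)$ in place of $\pic(E)$. Since $\mS\to\pic^{\sh}(E)$
is surjective on $\pi_0$, its fiber is already connective, and the claim
follows.
\end{proof}

The algebra in part (iii) of the next lemma is Lawson's trivializing
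algebra~\cite{Law20}.

\begin{lemma}\label{lem:strict}
Let $E$ be a commutative ring spectrum and let $k\geq1$.
\begin{enumerate}[(i)]
\item The integer $c_E$ divides $k$ if and only if some map
$H\mZ\to\pic(E)$ takes $1$ to $[\Sigma^kE]$. In particular,
$c_E\mid n_E$.
\item If $c_E$ is odd, then $2=0$ in $\pi_0E$, and $\LK E=0$ for all $p$
and all $h\geq1$.
\item If $c_E\mid k$, there is a $\mZ$-graded commutative $E$-algebra
$E[u^{\pm1}]$ with weight $i$ part $\Sigma^{ik}E$ and with a unit $u$ of
weight $1$ and degree $k$.
\end{enumerate}
\end{lemma}
\begin{proof}
The $k$-th multiple of~\eqref{eq:kappa} vanishes if and only if
$k\colon H\mZ\to H\mZ/n_E$ lifts to $\pic^{\sh}(E)$. This gives (i). For
(ii), note that $\eta\cdot[\Sigma^kE]=(-1)^k$ in
$\pi_1\pic(E)=(\pi_0E)^\times$ and that $\eta$ acts trivially on
$\pi_*H\mZ$. A commutative ring spectrum with $2=0$ is a sum of shifts of
$H\mF_2$ by Steinberger's theorem~\cite[III.4.1]{BMMS86}, and hence is
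$K(h)$-acyclic. For (iii), view the map in (i) as a symmetric monoidal
functor from $\mZ$ to $E$-modules, and thus as a commutative algebra in
graded $E$-modules.
\end{proof}

\section{The free periodic ring spectrum}\label{sec:free}
We fix a prime $p$ and integers $h,k\geq1$. In this section and the next,
$\otimes$ denotes the $K(h)$-local smash product, and colimits are
formed $K(h)$-locally. Let $\mS\{u\}$ be the free commutative ring
spectrum on a class $u$ of degree $2k$, and let
\[ R=\LK\bigl(\mS\{u\}[u^{-1}]\bigr).\]
Our aim is the splitting in Proposition~\ref{prop:retract}.

\subsection{Lubin--Tate theory}\label{subsec:LT}
We write $G_0=\mathrm{Aut}(\Gamma)$ and
$G=G_0\rtimes\mathrm{Gal}(\mF_{p^h}/\mF_p)$. The group $G_0$ consists of
the units of the maximal order in a central division algebra $D$ of
dimension $h^2$ over $\mQ_p$, and it has torsion free open subgroups. The
strict automorphisms form a pro-$p$ group $G_1$ that is normal in $G$,
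with $G_0/G_1\cong\mF_{p^h}^\times$. Let $\fm$ be the maximal ideal of
$\pi_0E_h$, let $\beta\in\pi_2E_h$ be a unit, and let $K=E_h/\fm$ be
$2$-periodic Morava $K$-theory. In $K_*=\mF_{p^h}[\beta^{\pm1}]$, the
class $\beta$ is fixed by $G_1$ and $v=\beta^{p^h-1}$ is fixed by $G$. A
homotopy class of a $K(h)$-local ring spectrum is a unit as soon as its
Hurewicz image in $K$-homology is. We use the following results.

\begin{enumerate}[(a)]
\item If $X$ is $K(h)$-local and $K_*X$ is even, then
$\pi_*(E_h\otimes X)$ is even and pro-free with reduction
$K_*X$~\cite[Proposition 8.4]{HS99}. There is then a strongly convergent
spectral sequence
$H^s_c(G;\pi_t(E_h\otimes X))\Rightarrow\pi_{t-s}X$~\cite{DH04,BH16}.

\item Devinatz and Hopkins~\cite{DH04} construct a contravariant functor
$Y\mapsto\mathbf F(Y)$ from finite continuous $G$-sets to $K(h)$-local
commutative ring spectra, with $\mathbf F(*)=\LK\mS$ and
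$\pi_*(E_h\otimes\mathbf F(Y))=\Map(Y,\pi_*E_h)$. We extend it to
profinite $G$-sets by colimits. Then $\mathbf F(G/P)=E_h^{hP}$ for
finite $P$. If $H'$ is open and normal in a closed subgroup $H$, then
$\mathbf F(G/H)\to\mathbf F(G/H')$ is an $H/H'$-Galois
extension~\cite[Theorem 5.4.4]{Rog08}. For finite $Y$, the
$\mathbf F(Y)$ are finite covers of $\LK\mS$~\cite[\S 10]{Mat16}.

\item Let $E_h\{z\}$ be the free $K(h)$-local commutative $E_h$-algebra on
a class of degree zero. Let $L\supset\mF_{p^h}$ be an algebraically
closed field and let $E(L)$ be the Lubin--Tate spectrum of $\Gamma_L$.
An element $y\in\pi_0E(L)$ determines a map $E_h\{z\}\to E(L)$, and by
reduction an $\mF_{p^h}$-algebra map $\pi_0E_h\{z\}/\fm\to L$. This is a
bijection from $\pi_0E(L)$ to the set of such algebra maps. It is the
cofreeness theorem of Burklund, Schlank and Yuan~\cite[\S 3]{BSY22},
announced independently by Rezk, applied to a free algebra on one
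generator.
\end{enumerate}

We also need norms. If a finite group $H$ acts on a commutative ring
spectrum $C$ and $a\in\pi_0C$, then the equivariant map
$\mS=\mS^{\wedge H}\to C^{\wedge H}\to C$ defines a class
$N_H(a)\in\pi_0C^{hH}$ with image $\prod_{g\in H}ga$ in $\pi_0C$.

Put $A_*=\pi_*(E_h\otimes R)$ and $z=u\beta^{-k}\in A_0$. Then
$E_h\otimes\mS\{u\}=E_h\{z\}$, so $K_*R$ is a localization of
$\bigoplus_mK_*B\Sigma_m$ and is even~\cite{Str98}. Hence (a) applies to
$R$. The commutative ring
\[ B=K_0R=A_0/\fm=(\pi_0E_h\{z\}/\fm)[z^{-1}] \]
is a discrete $G$-module.

For a profinite $G$-set $Y$, let $R(Y)=R\otimes\mathbf F(Y)$. Then
$K_*R(Y)$ consists of the locally constant functions $Y\to K_*R$. A class
$w\in\pi_*R(G/H)$ has an image in $\pi_*R(G)=A_*$, and we call its class
$\bar w\in(K_*R)^H$ modulo $\fm$ the \emph{reduction} of $w$. The
Hurewicz image of $w$ is the function $gH\mapsto g\bar w$. For $H'$ and
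$H$ as in (b), base change gives $R(G/H)\simeq R(G/H')^{h(H/H')}$. A map
$Y'\to Y$ of finite $G$-sets has a transfer
$\tr\colon R(Y')\to R(Y)$, the trace of the finite cover. Transfers are
$R(Y)$-linear and transitive, and in $K$-homology they are given by
summation over the fibers.

\subsection{Inertia groups}
A \emph{geometric point} of $B$ is a ring map $x\colon B\to L$ to an
algebraically closed field. Its \emph{inertia group} is
$I_x=\{g\in G\mid x\circ g=x\}$.

\begin{lemma}\label{lem:CM}
If $g\in G_0$ fixes a unit of degree $2k$ in $\pi_*E(L)$, then $g^k=1$.
\end{lemma}
\begin{proof}
Choose a maximal subfield $F\subset D$ containing $g$. The action of
$\cO_F$ makes $\Gamma_L$ a formal $\cO_F$-module of height one. Over $L$
there is only one such module up to
isomorphism~\cite[Proposition 1.7]{Dri74}. So $\Gamma_L$ lifts, together
with its $\cO_F$-action, to a Lubin--Tate module over the complete
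unramified extension $\cO$ of $\cO_F$ with residue field $L$. This is the
canonical lifting of Gross~\cite{Gro86}.

Since $g$ lifts to an automorphism of this deformation, the classifying
map $\pi_0E(L)\to\cO$ is $g$-invariant. The induced action of $g$ on the
cotangent space $\pi_2E(L)\otimes_{\pi_0E(L)}\cO$ of the lift is
multiplication by $g\in\cO_F^\times$ or by its inverse, according to
convention. An invariant unit of degree $2k$ gives an invariant generator
of the $k$-th tensor power of this free module of rank one. Hence
$g^k=1$.
\end{proof}

\begin{proposition}\label{prop:inertia}
Every inertia group $I_x$ is a finite subgroup of $G_0$ of exponent
dividing $k$.
\end{proposition}
\begin{proof}
The map $x$ embeds $\mF_{p^h}\subset B$ in $L$, so $I_x\subset G_0$. We
use this embedding to form $E(L)$. By (c), $x$ is induced by a map of
commutative $E_h$-algebras $f\colon E_h\otimes\mS\{u\}\to E(L)$, and $x$
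determines $f(u)=f(z)\beta^k$. This class is a unit since $x(z)\neq0$.

For $g\in G_0$, the composite $g^{-1}\circ f\circ(g\otimes1)$ is again a
map of $E_h$-algebras. It takes $u$ to $g^{-1}f(u)$, and it induces
$x\circ g$ because $g$ acts trivially on the residue field $L$. So every
$g\in I_x$ fixes $f(u)$, and $g^k=1$ by Lemma~\ref{lem:CM}. It follows
that $I_x$ meets a torsion free open subgroup trivially, and hence is
finite.
\end{proof}

\begin{definition}
We let $\cF_k$ be the set of finite $p$-subgroups of $G_0$ whose exponent
divides $k$. All of them lie in $G_1$.
\end{definition}

\begin{lemma}\label{lem:groups}
The order of $P\in\cF_k$ divides $k_p$ if $p$ is odd and $2k_2$ if $p=2$.
The set $\cF_k$ consists of finitely many conjugacy classes.
\end{lemma}
\begin{proof}
Abelian subgroups of $P$ lie in subfields of $D$ and are thus cyclic. So
$P$ is cyclic or a generalized quaternion group, which gives the first
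claim. A homomorphism $P\to D^\times$ is given by an embedding into $D$ of
one of the finitely many simple quotients of $\mQ_p[P]$. By the
Skolem--Noether theorem, there are finitely many such homomorphisms up to
conjugation in $D^\times$. Since $G_0\cdot\mQ_p^\times$ has finite index
in $D^\times$, the second claim follows.
\end{proof}

\subsection{Surjectivity of transfers}
We first treat traces in $B$ and then lift the result to homotopy groups.

\begin{lemma}\label{lem:trace}
Let $U\subset G$ be an open subgroup and let $Z$ be a finite $U$-set such
that $Z^Q\neq\emptyset$ for all $Q\in\cF_k$ with $Q\subset U$. Then there
is a $U$-equivariant function $\varphi\colon Z\to B$ with
$\sum_{y\in Z}\varphi(y)=1$.
\end{lemma}
\begin{proof}
The sums of equivariant functions form an ideal of $B^U$. Suppose that it
is proper. Since $B$ is integral over $B^U$, some geometric point $x$
vanishes on it. Let $I=I_x\cap U$ and $Q=I\cap G_1$. By
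Proposition~\ref{prop:inertia} we have $Q\in\cF_k$, and $[I:Q]$ is prime
to $p$. Let $U'\subset U$ be the stabilizer of a point of $Z^Q$. The
functions supported on the orbit of this point show that
\begin{equation}\label{eq:characters}
\textstyle\sum_{g\in U/U'}x(ga)=0\qquad\text{for all }a\in B^{U'}.
\end{equation}
Two ring maps $B\to L$ that agree on $B^{U'}$ differ by an element of
$U'$; this is \cite[V, \S 2.2]{Bou} for finite groups and follows for
discrete actions of profinite groups by compactness. So $x\circ g$ and $x$
agree on $B^{U'}$ exactly when $g\in IU'$. The homomorphism $x|B^{U'}$
therefore occurs in~\eqref{eq:characters} with multiplicity
$[I:I\cap U']$. This number divides $[I:Q]$ and is non-zero in $L$,
contradicting the linear independence of characters.
\end{proof}

\begin{lemma}\label{lem:lift}
Let $U\subset G_1$ be an open subgroup and let $a\in B^U$. For all large
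$r$, the element $a^{p^r}$ is the reduction of a class in $\pi_0R(G/U)$.
\end{lemma}
\begin{proof}
Choose a torsion free open normal subgroup $V\subset U$. For every open
normal $V'\subset V$, Lemma~\ref{lem:trace} applied to the $V$-set $V/V'$
provides an element of $B^{V'}$ with trace $1$ in $B^V$. If $M$ is a
$B$-module with a discrete semilinear $V$-action, then the identity of
$M^{V'}$ is thus a trace, and $H^s(V/V';M^{V'})=0$ for $s>0$. In the
colimit we get $H^s_c(V;M)=0$ for $s>0$.

We apply this to the modules $\fm^iA_t/\fm^{i+1}A_t$. It follows that the
$A_t/\fm^i$ have no higher cohomology and that their invariants form a
tower of surjections. As $A_t$ is complete, $H^s_c(V;A_t)=0$ for $s>0$,
and $A_0^V\to B^V$ is surjective. By Shapiro's lemma, the spectral
sequence (a) for $R(G/V)$ has $E_2$-term $H^s_c(V;A_t)$. Hence
$\pi_0R(G/V)=A_0^V$, and $a$ is the reduction of some
$w\in\pi_0R(G/V)$. The norm $N_{U/V}(w)\in\pi_0R(G/U)$ reduces to
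$a^{[U:V]}$, and $[U:V]$ is a power of $p$.
\end{proof}

\begin{lemma}\label{lem:transfer}
Let $Y'\to Y$ be a map of finite $G$-sets such that the isotropy groups
of $Y'$ lie in $G_1$ and $(Y')^Q\to Y^Q$ is surjective for all
$Q\in\cF_k$. Then $\tr\colon\pi_0R(Y')\to\pi_0R(Y)$ is surjective.
\end{lemma}
\begin{proof}
We may assume that $Y=G/U$ and $Y'=G\times_UZ$. Lemma~\ref{lem:trace}
gives a $G$-equivariant function $\varphi\colon Y'\to B$ whose sum over
each fiber is $1$. As $B$ has characteristic $p$, the same holds for
$\varphi^{p^r}$. Applying Lemma~\ref{lem:lift} to each orbit, we see that
for large $r$ the function $\varphi^{p^r}$ is the Hurewicz image of some
$w\in\pi_0R(Y')$. Then $\tr(w)$ has Hurewicz image $1$ and is a unit. The
claim follows because the image of the transfer is an ideal.
\end{proof}

\begin{proposition}\label{prop:retract}
Let $Y=\coprod_PG/P$, where $P$ runs through representatives of the
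conjugacy classes in $\cF_k$. Then the unit map
\[ R\longrightarrow R(Y)=\textstyle\prod_PR\otimes E_h^{hP}\]
has an $R$-linear retraction.
\end{proposition}
\begin{proof}
Choose open normal subgroups $V_1\supset V_2\supset\cdots$ of $G$ that lie
in $G_1$ and have trivial intersection. Let $Y_0=*$ and
$Y_i=\coprod_PG/V_iP$ for $i\geq1$, so that $R(Y)=\colim R(Y_i)$. We claim
that the tower of transfers
\[ \pi_0R(Y_0)\longleftarrow\pi_0R(Y_1)\longleftarrow\pi_0R(Y_2)
\longleftarrow\cdots \]
satisfies the Mittag-Leffler condition.

Fix $i$. For $Q\in\cF_k$, the images of the $Y_l^Q$ in the finite set $Y_i$
decrease with $l$. By Lemma~\ref{lem:groups} there is a single $j>i$ such
that they are constant for $l\geq j$, for all $Q\in\cF_k$. For $l\geq j$,
the first projection $Y_j\times_{Y_i}Y_l\to Y_j$ is then surjective on
$Q$-fixed points, so its transfer is surjective by
Lemma~\ref{lem:transfer}. Hence the transfers from $Y_j$ and from
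$Y_j\times_{Y_i}Y_l$ have the same image in $\pi_0R(Y_i)$. The second of
these factors through the transfer from $Y_l$. So the transfers from
$Y_j$ and from $Y_l$ have the same image, as claimed.

Every $Q\in\cF_k$ has a fixed point in every $Y_l$. By
Lemma~\ref{lem:transfer}, all transfers to $\pi_0R(Y_0)=\pi_0R$ are
therefore surjective. The Mittag-Leffler condition now yields classes
$e_i\in\pi_0R(Y_i)$ with $e_0=1$ and $\tr(e_{i+1})=e_i$. Let
$\rho_i\colon R(Y_i)\to R$ be multiplication by $e_i$ followed by the
transfer. By linearity and transitivity of transfers, $\rho_{i+1}$
restricts to $\rho_i$ up to homotopy of $R$-module maps. So the $\rho_i$
extend to a map $R(Y)\to R$, which is a retraction since $\rho_0$ is the
identity.
\end{proof}

\section{Periods of \texorpdfstring{$K(h)$}{K(h)}-localizations}\label{sec:bounds}
We now use the retraction to construct units, and prove a more precise
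form of Theorem~\ref{thm:main}.

Let $P\subset G_0$ be a finite $p$-group. By a theorem of Hopkins and
Ravenel, the homotopy fixed point spectral sequence for $E_h^{hP}$ has a
horizontal vanishing line on a finite page (see~\cite{MM15}). Its classes
of positive filtration are killed by $|P|$. So by the Leibniz rule, some
$p^r$-th power of the invariant unit $\prod_{g\in P}g\beta$ is a permanent
cycle. Since $\pi_*E_h$ is even, this recovers the well known fact that
$n_P/2$ is a power of $p$.

\begin{theorem}\label{thm:precise}
Let $E$ be a commutative ring spectrum with $c_E\mid2k$ for some $k\geq1$,
and let
\[ j=\max_{P\in\cF_k}\ \min\bigl(k_p|P|,\;n_P/2\bigr).\]
\begin{enumerate}[(i)]
\item There is a unital map $\prod_PE_h^{hP}\to\LK E$, where $P$ runs
through representatives of the conjugacy classes in $\cF_k$.
\item There is a unit of degree $2j(p^h-1)$ in $\pi_*\LK E$ with Hurewicz
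image $v^j\cdot1\in K_*E$.
\end{enumerate}
\end{theorem}
\begin{proof}
Lemma~\ref{lem:strict} provides an algebra $E[u^{\pm1}]$ with $u$ of
degree $2k$. Composing the retraction of Proposition~\ref{prop:retract},
the ring map classifying $u$, and the projection to weight zero gives a
unital map
\[ \psi\colon\textstyle\prod_PR(G/P)\longrightarrow R\longrightarrow
\LK\bigl(E[u^{\pm1}]\bigr)\longrightarrow\LK E .\]
This implies (i).

For $P\in\cF_k$, the integers $d$ for which $\beta^d$ is the reduction of
a unit in $\pi_{2d}R(G/P)$ form a subgroup of $\mZ$. We exhibit two of its
elements. The first comes from a norm, as in the periodicity theorems
of~\cite{HHR16,DHL25}. The class $u^{|P|}\cdot N_P(z^{-1})$ has image
$\prod_{g\in P}g\beta^k$ in $A_*$, because $G$ fixes $u$. Since
$P\subset G_1$, its reduction is $\beta^{k|P|}$. For the second, a unit of
degree $n_P$ in $\pi_*E_h^{hP}$ reduces to $\lambda\beta^{n_P/2}$ with
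$\lambda\in\mF_{p^h}^\times$, so its $(p^h-1)$-st power reduces to
$\beta^{(p^h-1)n_P/2}$.

The greatest common divisor of $k|P|$ and $(p^h-1)n_P/2$ divides
$(p^h-1)j$. Hence there are classes $w_P\in\pi_*R(G/P)$ with reduction
$v^j$. As $v$ is $G$-invariant, the Hurewicz image of $w=(w_P)_P$ is the
constant function $v^j\cdot1$. The map $K_*\psi$ is $K_*$-linear and
preserves $1$. So $\psi(w)$ has Hurewicz image $v^j\cdot1$ and is a unit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
There is nothing to show if $c_E=0$, and $\LK E=0$ if $c_E$ is odd. So let
$c_E=2k$ with $k\geq1$. By Lemma~\ref{lem:groups}, the integer $j$ of
Theorem~\ref{thm:precise} divides $2k^2$. Hence $2j(p^h-1)$ divides
$(p^h-1)c_E^2$.

If $p\nmid k$, then $\cF_k$ only contains the trivial group, and we obtain
a unital map $E_h\to\LK E$. It takes a complex orientation of $E_h$ to a
class in the reduced $\LK E$-cohomology of $\mathbb{CP}^\infty$ that
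restricts to $1$ on $\mathbb{CP}^1$. This class is a complex orientation.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:local}]
The divisibilities in (i) follow from Lemma~\ref{lem:strict} and
Theorem~\ref{thm:main}. The rest of (i) holds since $n_E\varepsilon_E=0$
and since $c_E$ divides every integer that annihilates $\varepsilon_E$.

Each of the last three conditions in (ii) implies $2p\nmid c_E$, and hence
that $E$ is complex orientable. Conversely, let $E$ be complex oriented.
Over $\pi_*(E_h\otimes E)/\fm$ its formal group law is isomorphic to one
of height exactly $h$. So the coefficient of $x^{p^h}$ in its $p$-series
acts invertibly on $K_*E$ and is a unit of $\pi_*E$. Thus $n_E$ divides
$2(p^h-1)$, and $2p\nmid n_E$.

Write $n_E=n'n''$ with $n'$ a power of $p$ and $n''$ prime to $p$. Since
$n'\mid2$, the restriction of $\varepsilon_E$ to the summand $H\mZ/n'$ is
killed by $2$. The homotopy groups of $\bgl_1E$ above degree one are
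$p$-local, so
\[ [H\mZ/n'',\Sigma\bgl_1E]\cong[H\mZ/n'',\Sigma^2H(\pi_0E)^\times]
\cong\Hom(\mZ/n''\otimes_{\mZ}\mZ/2,(\pi_0E)^\times).\]
This group is killed by $2$ as well. Hence $2\varepsilon_E=0$. As $c_E$ is
even, both $c_E$ and the order of $\varepsilon_E$ equal $2$.
\end{proof}

\begin{example}\label{ex:tmf}
We have $c_{\TMF}=24$ by~\cite[Theorem C]{HL26}. The period of
$L_{K(2)}\TMF$ is $192$ at $p=2$ and $72$ at $p=3$
(see~\cite{Bau08,HMS17}). Its $p$-parts $64$ and $9$ are those of $24^2$.
So the $p$-part of the bound in Theorem~\ref{thm:main} is attained at both
primes. We do not know whether the exponent $2$ is also needed for
$p\geq5$.
\end{example}

\begin{remark}
By Theorem~\ref{thm:precise}(i), a class in $\pi_*\LK\mS$ that vanishes in
all higher real $K$-theories vanishes in every periodic $K(h)$-local
commutative ring spectrum. Our results fail for $E_2$ ring spectra. The
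$K(h)$-localization of Lurie's $2$-periodic $E_2$ sphere~\cite{Lur15} has
$\LK\mS$ as a retract and is not complex orientable. The proofs also rely
on descent from $E_h$, and we do not know whether the results hold for the
telescopic localizations.
\end{remark}

\section{Realizing periods}\label{sec:realize}
In this section we prove Theorem~\ref{thm:periods}. The higher real
$K$-theories miss some divisors of $N(p,h)$, and we fill the gaps by
adjoining a unit in a universal way.

\begin{proposition}\label{prop:realize}
If $m=2p^i$ divides $n_P$ for some finite $p$-group $P\subset G_0$, then
there is a non-zero $K(h)$-local commutative ring spectrum of period $m$.
\end{proposition}
\begin{proof}
For $i=0$ we take $E_h$. Let $i\geq1$ and $m'=m/p$, and choose $P$ of
minimal order with $m\mid n_P$. Then $P$ is non-trivial, and a subgroup
$P'$ of index $p$ has $n_{P'}\mid m'$. So $\pi_*E_h$ has a $P'$-invariant
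unit of degree $m'$. The product of its translates under $P/P'$ is a
$P$-invariant unit of degree $m$.

For even $d$, let $T_d\subset\Omega^{\infty+d}E_h$ be the union of the
components that represent units. It is a space with $P$-action. Let
$C=(E_h^{T_m})^{hP}$ be the homotopy fixed points of the cotensor of $E_h$
with $T_m$. This is a $K(h)$-local commutative ring spectrum with a ring
map to $E_h$, so it is non-zero and $n_C$ is even. The units of degree $d$
in $\pi_*C$ are the homotopy classes of coherently $P$-equivariant maps
$T_m\to T_d$. The identity shows that $n_C\mid m$. It remains to rule out
an equivariant map $f\colon T_m\to T_{m'}$.

Suppose that $f$ exists, and let $\theta\colon T_{m'}\to T_{m'}$ be the
$p$-th power map followed by $f$. The components of $T_{m'}$ are simple
spaces. On the component of an invariant unit $w$, the $p$-th power map
induces the homomorphism
\[ \pi_{m'+r}E_h\longrightarrow\pi_{m+r}E_h,\qquad y\longmapsto
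p\,w^{p-1}y \]
on $\pi_r$ for $r\geq1$. Hence on $\pi_r$ of an invariant component,
$\theta$ induces $p$ times a homomorphism of $P$-modules.

We show that $(T_{m'})_{hP}\to BP$ has a section over each skeleton of
$BP$. The image under $f$ of an invariant component of $T_m$ lies in an
invariant component, and this gives a section over the $1$-skeleton. A
section $s$ over the $r$-skeleton determines an invariant component $w$
and an obstruction class in $H^{r+1}(P;\pi_r(T_{m'},w))$. If this class
vanishes, there is a section over the $(r+1)$-skeleton. Write $|P|=p^a$.
By naturality, the obstruction class of $\theta^a\circ s$ is divisible by
$|P|$ and thus zero. This completes the induction.

A section over the $r$-skeleton provides a unit of degree $m'$ that
survives the differentials $d_2,\dots,d_r$ of the homotopy fixed point
spectral sequence. For large $r$ it is a permanent cycle, by the vanishing
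line. Then $n_P\mid m'$, which contradicts $m\mid n_P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:periods}]
Let $E$ be non-zero, $K(h)$-local and periodic. By
Corollary~\ref{cor:local}, $n_E$ is an even multiple of $c_E$. In
Theorem~\ref{thm:precise} for $2k=n_E$, the integer $2j$ divides
$\max_Pn_P$. So $n_E$ divides $N(p,h)$.

For the converse, $\LK\mS$ has period $0$ by Lemma~\ref{lem:CM}, since
$G_0$ has elements of infinite order. An even divisor of $N(p,h)$ has the
form $2p^id$, where $d\mid p^h-1$ and $2p^i$ divides some $n_P$. Let
$\mu_d\subset G_0$ be the Teichm\"uller subgroup of order $d$. Then
$\pi_*E_h^{h\mu_d}=(\pi_*E_h)^{\mu_d}$. This ring contains the unit
$\prod_{g\in\mu_d}g\beta$, and $\mu_d$ acts faithfully on $\pi_2K$. So
$E_h^{h\mu_d}$ has period $2d$. Its product with a ring spectrum of period
$2p^i$ from Proposition~\ref{prop:realize} has period
$\mathrm{lcm}(2d,2p^i)=2p^id$.
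\end{proof}

\begin{example}
If $p-1\nmid h$, then $G_0$ has no $p$-torsion and $N(p,h)=2(p^h-1)$. For
odd $p$ and $h=p-1$, the maximal finite $p$-subgroup is $C_p$, with
$n_{C_p}=2p^2$~\cite{HMS17}. So $N(p,p-1)=2p^2(p^{p-1}-1)$. For $p=2$ and
odd $h$ it is $C_2$, and $N(2,h)=2^{h+2}(2^h-1)$ by~\cite{HaS20}. For
$p=2$ and general $h$, it is shown in~\cite[Theorem A]{DHL25} that $n_P$
divides $2^{h+r+1}$ if $P\cong C_{2^r}$ and $2^{h+4}$ if $P\cong Q_8$, and
these are the only non-trivial possibilities for $P$. Together with
Example~\ref{ex:tmf}, this gives $N(2,2)=192$.
\end{example}

\section{The free ring spectrum of characteristic two}\label{sec:char2}
In this section we prove Theorem~\ref{thm:char2}. A strict shift of
$\Stwo$ would produce a non-constant family of solutions to a functional
equation, and we show that the solutions are rigid.

\subsection{The total square}
Let $C$ be a commutative $H\mF_2$-algebra. Let $t\in H^1(BC_2;\mF_2)$ be
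the generator, and let $U$ be the Thom class of the sign representation.
The extended square of $a\in\pi_dC$ is a $C$-cohomology class of
$(S^d\wedge S^d)_{hC_2}$, and it only depends on the underlying
commutative ring spectrum of $C$. Using the algebra structure, we write it
as $P_t(a)U^d$ with $P_t(a)\in C^*(BC_2)=C^*[[t]]$. Applied to the
cotensors of $C$, this defines natural ring homomorphisms
$P_t\colon C^*(X)\to C^*(X)[[t]]$ with constant term the square. On
classes coming from $H^1(X;\mF_2)$ we have $P_t(x)=x^2+xt$. The iterate
$P_sP_t(a)$ is restricted from $B\Sigma_4$ and is therefore symmetric in
$s$ and $t$. This is the form of the Adem relations used by Bisson and
Joyal~\cite{BJ97}.

\begin{lemma}\label{lem:rigid}
Let $\Lambda$ be an integral domain of characteristic $2$, and let
$r\in\Lambda[[y]]$ satisfy $r(0)=1$ and
\begin{equation}\label{eq:functional}
r(\sigma^2)\,r\Bigl(\frac{\tau(\tau+\sigma)}{1+\sigma}\Bigr)=
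r(\tau^2)\,r\Bigl(\frac{\sigma(\sigma+\tau)}{1+\tau}\Bigr)
\end{equation}
in $\Lambda[[\sigma,\tau]]$. Then $r\in\mF_2[[y]]$.
\end{lemma}
\begin{proof}
The solutions form a group under multiplication. It contains $1+y$, for
which both sides equal $(1+\sigma)(1+\tau)(1+\sigma+\tau)$. Let $a=r'(0)$.
Differentiating~\eqref{eq:functional} with respect to $\tau$ at $\tau=0$
gives
$a\,r(\sigma^2)\,\sigma/(1+\sigma)=r'(\sigma^2)\,\sigma(1+\sigma)$, that
is,
\[ a\,r(y)=(1+y)\,r'(y).\]
The coefficient of $y$ shows that $a^2=a$, so $a\in\{0,1\}$. The solution
$r/(1+y)^a$ has no linear term, and by the same identity its derivative
vanishes. Hence $r(y)=(1+y)^ar_1(y^2)$. The series $r_1$
satisfies~\eqref{eq:functional} in the variables $\sigma^2$ and $\tau^2$,
so it is again a solution. By induction, $r=\prod_i(1+y^{2^i})^{a_i}$ with
all $a_i\in\{0,1\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char2}]
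Let $E=\Stwo$. It is connective and non-zero, so $n_E=0$, and we have to
show that $c_E=0$. Suppose that $c_E$ divides some $k\geq1$, and choose
$E[u^{\pm1}]$ as in Lemma~\ref{lem:strict}.

A ring map $E\to C$ is a path from $2$ to $0$ in $\Omega^\infty C$. For a
commutative $H\mF_2$-algebra $C$, the homotopy classes of these maps are
therefore in natural bijection with $\pi_1C$, with $0$ corresponding to
$E\to H\mF_2\to C$. Given $\delta\in\pi_1C$, we form the graded
$C$-algebra $C\wedge_EE[u^{\pm1}]$ along the corresponding map. In it,
$P_t(u)$ has weight two, so
\[ P_t(u)=q_\delta\,u^2\qquad\text{with }q_\delta\in C^0(BC_2).\]
The series $q_\delta$ has constant term $1$ and is natural in
$(C,\delta)$. For $C=H\mF_2$ it equals $1$ for degree reasons. Hence
$q_0=1$ for all $C$.

Let $T=H\mF_2^{tC_2}$, with its $H\mF_2$-algebra structure coming from
$H\mF_2^{hC_2}$. Then $\pi_*T=\mF_2[x^{\pm1}]$, where $x$ has degree $-1$
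and $P_t(x)=x^2+xt$. The Tate-valued Frobenius is a second map of
commutative ring spectra $\phi\colon H\mF_2\to T$, and it acts on
cohomology classes by
$a\mapsto\sum_i\mathrm{Sq}^i(a)x^{-i}$~\cite[Theorem IV.1.15]{NS18}. In
particular, $\phi(U)=(1+t/x)U$. Let $\delta\in\pi_1T$ correspond to the
composite of $E\to H\mF_2$ and $\phi$. The associated graded $T$-algebra
is the base change of $H\mF_2\wedge_EE[u^{\pm1}]$ along $\phi$, so in it
the extended square of $u$ is $u^2\phi(U)^k$. This means that
\[ q_\delta=(1+t/x)^k .\]

We now join $\delta$ to $0$ by a family. Let $\Lambda=\mF_2[e]$ be the
polynomial ring on a generator of degree zero, and let
$C=T\wedge_{H\mF_2}H\Lambda$. Then $\pi_*C=\Lambda[x^{\pm1}]$, and
$q_{e\delta}=q(t/x)$ for some $q\in\Lambda[[y]]$. By naturality, $q$
specializes to $1$ at $e=0$ and to $(1+y)^k$ at $e=1$.

Let $r$ be obtained from $q$ by squaring the coefficients, and put
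$\sigma=s/x$ and $\tau=t/x$. The operation $P_s$ squares the elements of
$\Lambda$ for degree reasons, and
$P_s(\tau)=(t^2+ts)/(x^2+xs)=\tau(\tau+\sigma)/(1+\sigma)$. By naturality
for the skeleta of $BC_2$, it can be applied termwise to power series in
$t$. Hence
\[ P_sP_t(u)=P_s\bigl(q(\tau)u^2\bigr)
=r\Bigl(\frac{\tau(\tau+\sigma)}{1+\sigma}\Bigr)\,r(\sigma^2)\,u^4 .\]
The symmetry of this expression in $s$ and $t$ is
equation~\eqref{eq:functional}. By Lemma~\ref{lem:rigid}, the coefficients
of $r$, and hence those of $q$, lie in $\mF_2$. So the two specializations
of $q$ agree and $(1+y)^k=1$, which is impossible for $k\geq1$.
\end{proof}

\end{document}
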